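\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}_p}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{Sharp constants for effective resistances and cover times of supercritical percolation clusters in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cn$ be the largest cluster of supercritical bond percolation in $[-n,n]^d\cap\Z^d$. Abe showed that its largest effective resistance has order $\log n$ and that its cover time has order $n^d(\log n)^2$. We determine the leading constants for all $d\ge2$ and all supercritical $p<1$. The largest resistance divided by $\log n$ converges in probability. We also identify its almost sure lower and upper limits, which differ when $d=2$. The rescaled cover time and the rescaled expected maximum of the Gaussian free field converge almost surely. The constants are expressed through the effective conductivity and the exponential decay rates for the resistance of finite clusters, whose existence we prove. As an application we give a negative answer to a question of Schweiger and Zeitouni.
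\end{abstract}

\section{Introduction}
The resistance metric of a finite graph controls the hitting times of the simple random walk. It also determines the Gaussian free field and, through it, the size of the cover time \cite{DLP,Di,Zh}. See \cite{LP} for background on electrical networks.

On large scales a supercritical percolation cluster conducts like a homogeneous medium \cite{JKO}, but extremal quantities are sensitive to its rare defects. Following earlier work of Benjamini and Kozma \cite{BK}, Abe \cite{Ab} proved that the maximal resistance in the largest cluster of a box of side $n$ has order $\log n$. He deduced that the cover time has order $n^d(\log n)^2$ and that the maximum of the free field has order $\log n$. The order of the cover time of random geometric graphs was found in \cite{MM}, and for the giant component of the Erd\H{o}s--R\'enyi graph the constant is known \cite{CF}. For percolation on $\Z^d$, the only sharper result that we know is due to Schweiger and Zeitouni \cite{SZ}. They proved convergence in law of the centered maximum of the free field with zero boundary values, for $d=2$ and $p$ close to $1$, and asked whether their theorem holds for all $p>1/2$.

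In this paper we find the leading constants for all three quantities, in every dimension and throughout the supercritical phase.

We first fix notation. Let $d\ge2$ and $p\in(p_c(\Z^d),1)$. Under $\PP$ each edge $e$ is independently open ($\omega(e)=1$) with probability $p$. Let $\mathcal C_\infty$ be the infinite cluster, $B(n):=[-n,n]^d\cap\Z^d$, and $\Cn$ the largest open cluster in $B(n)$. We write $R(\cdot,\cdot)$ for the effective resistance in the graph under discussion, each open edge being a unit resistor, and put
$$D_n:=\max_{x,y\in\Cn}R(x,y).$$
Near a $k$-dimensional face, $B(n)$ looks like
$$\HH_k:=\Z^k\times\{0,1,2,\dots\}^{d-k},\qquad 0\le k\le d.$$
For percolation on $\HH_k$ let $C(x)$ be the cluster of $x$. Set $\rad(x):=\max_{y\in C(x)}R(x,y)$ if $C(x)$ is finite, and $\rad(x):=-\infty$ otherwise.

\begin{thm}\label{exponent}
For $0\le k\le d$ the limit
$$\gamma_k:=\lim_{t\to\infty}-\frac1t\log\PP\big(\rad(0)\ge t\text{ in }\HH_k\big)$$
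exists, and $0<\gamma_0=\gamma_1\le\gamma_2\le\dots\le\gamma_d\le-\log\big(p(1-p)^{d-1}\big)$.
\end{thm}

For $d=2$ we also need the effective conductivity
$$\sigma:=\inf_\chi\mathbb E_p\sum_{i=1}^2\omega(\{0,e_i\})\big(\mathbf 1_{i=1}+\chi\circ\tau_{e_i}-\chi\big)^2>0,$$
where $\tau$ is the shift and $\chi$ ranges over functions of finitely many edges. Put $g_k:=2^{1-k}/(\pi\sigma)$ if $d=2$ and $g_k:=0$ if $d\ge3$, and define
$$\kappa:=\max_{0\le k\le d}\Big(g_k+\frac{k}{\gamma_k}\Big),\qquad
\bar\kappa:=\max_{0\le k<d}\Big(g_k+\frac{k+1}{\gamma_k}\Big).$$
Our main result gives the best possible constants in \cite[Theorem 1.1]{Ab}.

\begin{thm}\label{resistance}
For $d\ge2$ and $p\in(p_c(\Z^d),1)$, $D_n/\log n\to2\kappa$ in probability. Moreover, $\PP$-a.s.,
$$\liminf_{n\to\infty}\frac{D_n}{\log n}=2\kappa,\qquad\limsup_{n\to\infty}\frac{D_n}{\log n}=\kappa+\bar\kappa.$$
\end{thm}

\begin{rem}
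The term $k/\gamma_k$ comes from the deepest dead end near a $k$-dimensional face, and $g_k$ from the resistance of the surrounding medium. Theorem \ref{exponent} gives $\bar\kappa\ge\kappa$, with strict inequality when $d=2$. So in the plane $D_n/\log n$ does not converge almost surely for any $p\in(1/2,1)$.
\end{rem}

Let $t_{\rm cov}(G)$ be the expected time for the simple random walk on $G$ to visit every vertex, from the worst starting point. Let $\vartheta$ be the probability that a given edge is an open edge of $\mathcal C_\infty$. For $1\le k\le d$ define
$$\mu_k:=\max_{0\le a\le k/\gamma_k}\sqrt{2(k-\gamma_ka)(g_k+a)}=
\begin{cases}\sqrt{2kg_k}&\text{if }\gamma_kg_k\ge k,\\ (k+\gamma_kg_k)/\sqrt{2\gamma_k}&\text{otherwise},\end{cases}$$
and $\mu:=\max_{1\le k\le d}\mu_k$. Thus $\mu^2=\max_kk^2/(2\gamma_k)$ when $d\ge3$.

\begin{thm}\label{cover}
For $d\ge2$ and $p\in(p_c(\Z^d),1)$, $\PP$-a.s.,
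$$\lim_{n\to\infty}\frac{t_{\rm cov}(\Cn)}{n^d(\log n)^2}=2^dd\,\vartheta\mu^2.$$
\end{thm}

The Gaussian free field on a finite connected graph is the centered Gaussian process $\eta$ which vanishes at a fixed vertex and satisfies $\mathbf E(\eta_x-\eta_y)^2=R(x,y)$. Let $M_n$ be its expected maximum on $\Cn$. The \emph{wired network} is obtained from $\mathcal C_\infty$ by identifying all vertices outside $B(n)$. Let $M_n^0$ be the expected maximum for this network, which is the case of zero boundary values.

\begin{thm}\label{gff}
For $d\ge2$ and $p\in(p_c(\Z^d),1)$, $\PP$-a.s., $M_n/\log n\to\mu$ and $M_n^0/\log n\to\mu_d$.
\end{thm}

By Gaussian concentration, the maxima themselves differ from their means by $O(\sqrt{\log n})$ in probability.

\begin{cor}\label{question}
Let $d=2$. Then $\mu_2>\sqrt{2/(\pi\sigma)}$ if and only if $\gamma_2<4\pi\sigma$. This inequality holds for $0.95\le p\le1-10^{-5}$.
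\end{cor}

\begin{rem}
Theorem 1.2 of \cite{SZ} centers the maximum at $\sqrt{2/(\pi\sigma)}\,(\log n-\frac38\log\log n)$ for $p$ close to $1$; the homogenized coefficient $\sigma$ is called $a_p$ there. By Corollary \ref{question}, this centering is wrong at leading order for $0.95\le p\le1-10^{-5}$. Hence the answer to \cite[Question 1.10, arXiv version]{SZ} is negative. The competition between a logarithmically correlated field and sparse points of large variance, which underlies $\mu_2$, is discussed heuristically in \cite{SZ}. We do not decide whether $\gamma_2<4\pi\sigma$ for $p<0.95$, which $k$ attain the maxima above, or whether $\bar\kappa>\kappa$ for $d\ge3$.
\end{rem}

The paper is organized as follows. Section \ref{sec2} collects percolation estimates. Section \ref{sec3} derives the theorems from Proposition \ref{key}, which says that dead ends of a convenient form are as likely, on the exponential scale, as arbitrary finite clusters of the same resistance. Section \ref{sec4} proves this proposition. Plain concatenation does not work there, because a cluster may coil up and bury its endpoints, and its parts may share closed edges. We cut the cluster into cells, repeat the most efficient group of cells, and rewire a few cells so that all the resistances add in series.

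Throughout, $c$ and $C$ are positive constants which depend only on $d$ and $p$ and may change from line to line. We write $\ell:=\log n$. The norm $|\cdot|$ is Euclidean, while diameters are measured in the sup-norm.

\section{Percolation estimates}\label{sec2}

\noindent(1) Potentials\\
Let $x\ne y$ be vertices of a finite connected graph, and let $f$ be the potential of the unit current from $x$ to $y$, so that $f(y)=0$ and $f(x)=R(x,y)$. An edge \emph{crosses level $s$} if it joins $\{f>s\}$ to $\{f\le s\}$.

\begin{lem}\label{pot}
(1) Each nonempty set $\{f>s\}$ or $\{f\ge s\}$ is connected and contains $x$. The symmetric statement holds for $y$.\\
(2) If $f\ge b$ on $A$ and $f\le a$ on $A'$, then $b-a\le R(A,A')$.\\
(3) For any set $E'$ of edges and any $a<b$, there is $s\in(a,b)$ such that at most $\sqrt{|E'|/(b-a)}$ edges of $E'$ cross level $s$.
\end{lem}
{\it Proof.} Part (1) is the maximum principle. For $\tilde f:=(f\vee a)\wedge b$ we have $\sum_e(\nabla_e\tilde f)^2\le\sum_e\nabla_e\tilde f\,\nabla_ef\le b-a$. This gives (2) by the Dirichlet principle. The integral over $s\in(a,b)$ of the number in (3) is $\sum_{e\in E'}|\nabla_e\tilde f|\le\sqrt{|E'|(b-a)}$. $\Box$

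\medskip\noindent(2) Renormalization\\
We use a variant of the scheme of \cite{AP}. Partition $B(n)$ or $\HH_k$ into \emph{blocks}, by dividing each coordinate range into intervals with lengths in $[K,2K)$. Blocks are adjacent if they share a face, and $*$-adjacent if they touch. Let $b^+$ be the union of $b$ and its $*$-neighbors.

Call $b$ \emph{good} if exactly one open cluster of $b^+$ has diameter at least $K/2$, and this \emph{main cluster} contains a path of diameter at least $K/2$ inside each block of $b^+$. Otherwise $b$ is bad. Apply \cite[Theorem 3.1]{Pi} and \cite[Theorem 9]{CM} to the cubes of side $K$ in $b^+$ (see also \cite[Section 7.4]{Gr}): the probability that $b$ is good tends to $1$ uniformly as $K\to\infty$. The dependence has bounded range, so for any $q>0$ we can fix $K$ such that, for each finite set $W$ of blocks,
\begin{equation}\label{peierls}
\PP(\text{at least half of the blocks of $W$ are bad})\le q^{|W|}.
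\end{equation}
We take $q$ small in terms of $d$. In particular good blocks percolate in $\HH_0$, so the corner of an orthant lies in an infinite cluster of that orthant with positive probability.

For a set $F$ of edges, $\omega_F$ denotes $\omega$ with the edges of $F$ closed. A block $b$ is \emph{quiet} if it is good and no edge of $F$ has an endpoint in $b^+$. We use three facts.
\begin{itemize}
\item[(a)] The main clusters of $*$-adjacent quiet blocks intersect.
\item[(b)] A vertex of a quiet block lies in its main cluster if its $\omega_F$-cluster has diameter at least $K$.
\item[(c)] If a set $D$ of blocks and its complement are both connected, then the blocks of $D$ adjacent to the complement form a $*$-connected set \cite{Ti}. We call this set the \emph{shell} of $D$.
\end{itemize}
We also recall from \cite[Remark 2.2]{Ab} that a.s., for large $n$, $|\Cn|\ge cn^d$ and
\begin{equation}\label{long}
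\text{every open path in $B(n)$ of diameter at least $C\ell$ lies in }\Cn.
\end{equation}

\noindent(3) Finite clusters
\begin{lem}\label{finite}
Consider percolation on $\HH_k$, and let $x\in\HH_k$.\\
(1) The probability that $C(x)$ is finite and contains a vertex at graph distance at least $s$ from $x$ is at most $Ce^{-cs}$.\\
(2) For each $A\ge1$ there is $C_A$ such that, for $t\ge1$, the following holds with probability at least $1-e^{-At}$. For every lattice path $\pi$ from $x$ with at most $At$ steps and every finite $F$, the finite clusters $S$ of $\omega_F$ which meet $\pi$ satisfy
$$\sum_S|S|^{1/2}\le C_A(t+|F|).$$
\end{lem}
{\it Proof.} Let $S$ be a finite cluster of $\omega_F$ of diameter at least $K$, and $\hat S$ the set of blocks meeting it. Let $\partial S$ consist of the blocks of $\hat S$ adjacent to the infinite component of the complement of $\hat S$. By (c), $\partial S$ is $*$-connected, and by (b) none of its blocks is quiet. On each line in direction $e_i$ that meets $\hat S$, the last block of $\hat S$ belongs to $\partial S$. So every coordinate projection of $\hat S$ has at most $|\partial S|$ points. Using the Loomis--Whitney inequality, we get
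\begin{equation}\label{surface}
\operatorname{diam}\hat S\le|\partial S|,\qquad|S|^{1/2}\le C|\partial S|.
\end{equation}

(1) Take $F=\emptyset$. By \eqref{peierls} and \eqref{surface}, $C(x)$ is finite with diameter at least $s$ with probability at most $Ce^{-cs}$. It remains to bound the graph distance to a given $y$ with $|x-y|\le Cs$, which we do as in \cite{AP}. Let $W$ be the union of a shortest block path from $x$ to $y$ and all components of bad blocks which meet it or are adjacent to it. By \eqref{peierls}, $|W|\le Cs$ outside an event of probability $Ce^{-cs}$. Each component of the complement of $W$ has a good, $*$-connected shell. By (a) and (b), every excursion of an open path from $x$ to $y$ into such a component can be replaced by a path through the main clusters of its shell. Thus the graph distance, if finite, is at most $C|W|$. Now sum over $y$ and rescale $s$.

(2) At most $At+1$ clusters meet $\pi$, so those of diameter less than $K$ contribute $O(t)$. Let $W$ be the union of the sets $\partial S$ for the others, and $w:=|W|$. A block meets at most $(2K)^d$ clusters, so $\sum|\partial S|\le Cw$. By \eqref{surface} it suffices to bound $w$.

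To describe $W$, we specify $\pi$, one vertex of $\pi$ in each $S$, and the number of blocks from that vertex to $\partial S$ in direction $e_1$. These numbers add up to at most $Cw$, so they can be chosen in at most $e^wC^{At}$ ways. Then $W$ is a union of $*$-connected sets rooted at known blocks. Altogether there are at most $C^{At}C_d^w$ possible sets $W$, where $C_d$ depends only on $d$. If $w\ge4\cdot3^d|F|$, at least half of $W$ is bad. Summing \eqref{peierls} over such sets with $w\ge C_At$ proves (2). $\Box$

\medskip\noindent(4) Isoperimetry\\
Estimates of the next kind appear in \cite{BM,MR,Pe}. We prove the form that we need.
\begin{lem}\label{iso}
Let $d\ge3$. Almost surely, for large $n$, whenever $\Cn$ is partitioned into connected sets $A,A'$ with $\ell^2\le|A|\le|A'|$, at least $c|A|^{(d-1)/d}$ open edges join them.
\end{lem}
{\it Proof.} Let $F$ be the set of these edges, and $W$ the component of non-quiet blocks containing the endpoints of one of them. Both $A$ and $A'$ meet $W$. If one of them meets a component $D$ of the complement of $W$, it meets the shell of $D$, so by (a)--(c) it contains all the main clusters of that shell. Hence no $D$ meets both $A$ and $A'$.

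At most one $D$ contains more than half of all blocks. By the isoperimetric inequality in a cube, the others contain at most $C|W|^{d/(d-1)}$ blocks in total. Therefore $|W|\ge c|A|^{(d-1)/d}\ge c\ell^{4/3}$. By \eqref{peierls} and Borel--Cantelli, fewer than half of the blocks of any connected set of this size are bad. Thus $|F|\ge c|W|$. $\Box$

\medskip\noindent(5) Planar estimates\\
Here $d=2$. Since $1-p<1/2$, \cite[Proposition 5.8]{Ke} applies: outside an event of probability $Ce^{-cs}$, every self-avoiding dual path from a given face with at least $s$ steps crosses at least $cs$ open edges. By Borel--Cantelli we may assume this for all $s\ge\ell^{1.05}$ and all starting faces near $B(n)$. By duality and \eqref{long}, $\Cn$ then meets every square of side $\ell^2$ in $B(n)$.

\begin{lem}\label{beurling}
Almost surely, for large $n$, the following holds for each potential $f$ of a unit current in $\Cn$ and each $\rho\ge\ell^{1.1}$. If $\{f\ge b\}$ and $\{f\le a\}$ have diameter at least $\rho/2$ and lie within distance $20\rho$ of each other, then $b-a\le C$.
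\end{lem}
{\it Proof.} Let $a<b$. Choose a path of diameter at least $\rho/4$ in each set, both lying in a square $\Lambda\subset B(n)$ of side at most $C\rho$. For $s\in(a,b)$, the closed edges and the edges crossing level $s$ separate the two paths in $\Lambda$. They contain a minimal separating set, which divides $\Lambda$ into two connected parts and is dual to a simple path or cycle.

This set has at least $c\rho$ edges. Indeed, otherwise fewer than $c\rho$ rows and columns of $\Lambda$ meet both parts. The remaining rows and columns cross each other, so they lie in the same part, and the other part has diameter less than $\rho/4$. It follows that at least $c\rho$ open edges of $\Lambda$ cross level $s$. Lemma \ref{pot}(3) gives $c\rho\le C\rho/\sqrt{b-a}$. $\Box$

\medskip
The next lemma is a form of standard qualitative homogenization (cf.\ \cite{JKO}), with free boundaries. A dual cluster is a maximal set of faces connected across closed edges. Let $\varrho$ be the largest number of lattice steps separating a given face from a face of its dual cluster.

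\begin{lem}\label{annulus}
We have $\sigma^{-1}\le1+8\,\mathbb E_p\varrho^2<\infty$. For $T>1$ and $0\le k\le2$, the resistance in $\HH_k$ between $\{|v|\le\rho\}$ and $\{|v|\ge T\rho\}$ converges in probability to $g_k\log T$ as $\rho\to\infty$.
\end{lem}
{\it Proof.} Consider stationary antisymmetric functions on oriented edges, with inner product $\langle\theta,\theta'\rangle=\mathbb E_p\sum_i\theta(0,e_i)\theta'(0,e_i)$. Let $\mathbf e_j$ be the gradient of the $j$th coordinate, and $\nabla\chi$ the gradient of $v\mapsto\chi\circ\tau_v$.

Assign to each face the average second coordinate of its dual cluster. This differs from its own second coordinate by a stationary function bounded by $\varrho$. The increments across edges define a divergence-free field $\theta$ with mean $\mathbf e_1$, which vanishes on closed edges and has $\|\theta\|^2\le1+8\,\mathbb E_p\varrho^2$. This is finite because dual clusters are subcritical. Since $1=\langle\theta,\omega(\mathbf e_1+\nabla\chi)\rangle$ for all $\chi$, the first claim follows from Cauchy--Schwarz.

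Let $J_j$ be the projection of $\omega\mathbf e_j$ onto the orthogonal complement of the fields $\omega\nabla\chi$. It vanishes on closed edges, is divergence-free, and sums to zero along open cycles. By the lattice symmetries $\langle J_i,J_j\rangle=\sigma\mathbf 1_{i=j}$, so $J_j$ has mean $\sigma\mathbf e_j$.

Choose $\chi_j$ with $\omega(\mathbf e_j+\nabla\chi_j)$ close to $J_j$, and put $\Phi(v):=v+(\chi_1,\chi_2)\circ\tau_v$. Let $U$ be smooth with compact support. The increment of $U(\Phi/\rho)$ along an edge $e$ at $v$ is $\rho^{-1}(\nabla U(v/\rho)+o(1))\cdot\nabla_e\Phi$. By the ergodic theorem, its energy on the open edges of $\HH_k$ converges to a number arbitrarily close to $\sigma\int|\nabla U|^2$, the integral being over the cone of angle $2^k\pi/2$. Taking $U$ close to the capacitary potential of the annulus bounds the conductance above by $1/(g_k\log T)+o(1)$.

For the opposite bound, let $\psi_j$ be the function on faces whose increments across edges are given by $J_j$, vanishing at a face next to the origin. Choose the orientation so that $\Phi^*:=\sigma^{-1}(-\psi_2,\psi_1)$ has the same mean increments as the identity map. The functions $\psi_j$ obey the maximum and minimum principles. Indeed, suppose $\psi_j$ is larger on a finite set of faces than on all adjacent faces outside it. Then the boundary of the set consists of open cycles along which $J_j$ has a strict sign, which is impossible.

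Apply the ergodic theorem along the lines of a grid of mesh $\eps\rho$, and these principles inside its squares. We find that $\max_{|v|\le C\rho}|\Phi^*(v)-v|/\rho\to0$ in probability for every $C$. As above, the energy of $U(\Phi^*/\rho)$ in a rescaled region converges to $\sigma^{-1}\int|\nabla U|^2$.

Near a quarter annulus, let $U$ be a function of the angle which rises from $0$ to $1$ and is constant near the axes. The increments of $U(\Phi^*/\rho)$ across edges form a unit flow through the quarter annulus, supported on open edges away from the axes. Its limiting energy can be made arbitrarily close to $g_0\log T$. Place $2^k$ such flows in parallel and use Thomson's principle. $\Box$

\section{Proof of the theorems}\label{sec3}
Let $q_k(t)$ be the supremum, over sets $X\subset\HH_k$ of one or two vertices, of the probability that the clusters $C(x)$, $x\in X$, are distinct and $\sum_{x\in X}\rad(x)\ge t$. The following proposition is proved in Section \ref{sec4}.

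\begin{prop}\label{key}
The numbers $\gamma_k:=\liminf_{t\to\infty}-t^{-1}\log q_k(t)$ satisfy the relations in Theorem \ref{exponent}. For $1\le k\le d$ and $\eps>0$ there are $z\in\HH_k$ with $z_1=0$ and $A<\infty$ such that, for large $s$, the following has probability at least $e^{-(\gamma_k+\eps)s}$. The cluster of $z$ in $\HH_k\cap\{x_1\ge0\}$ has diameter at most $As$, meets $\{x_1=0\}$ only in $z$, and contains a vertex at resistance at least $s$ from $z$.
\end{prop}

\noindent{\it Proof of Theorem \ref{exponent} via Proposition \ref{key}.} We have $\PP(\rad(0)\ge t)\le q_k(t)$. For the lower bound, shift the event of the proposition by $2e_1$, using the event for $k=1$ when $k=0$. Join $0$ to $z+2e_1$ by a fixed open path through $\{0\le x_1\le1\}$, and close the other edges at its vertices in that slab. This costs a constant factor. $\Box$

\subsection{Cover time estimate}
{\it Proof of Theorem \ref{cover} via Theorems \ref{resistance} and \ref{gff}.} Ding \cite[Theorem 1.1]{Di} proved that, for graphs of bounded degree whose maximal expected hitting time is $o(t_{\rm cov})$, the cover time is asymptotic to the number of edges times the squared expected maximum of the free field. For $\Cn$, hitting times are at most $2|E(\Cn)|D_n=O(n^d\ell)$, while $t_{\rm cov}\ge c|E(\Cn)|M_n^2\ge cn^d\ell^2$ by \cite{DLP}. So the theorem applies.

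By Lemma \ref{finite}(1) and \eqref{long}, a.s.\ for large $n$,
\begin{equation}\label{sandwich}
\mathcal C_\infty\cap B(n-\ell^2)\subset\Cn\subset\mathcal C_\infty.
\end{equation}
The ergodic theorem gives $|E(\Cn)|\sim d\vartheta(2n)^d$, and the claim follows. $\Box$

\subsection{Dead ends}
For $x\in B(n)$ let $k(x,\rho)$ be the number of $i$ with $n-|x_i|>\rho$. The \emph{type} of $x$ is $k(x,\ell^3)$. Put
$$G_x(r):=\int_1^rg_{k(x,\rho)}\frac{d\rho}\rho.$$
For a set $X$ of one or two vertices, its \emph{depth} $h(X)$ is the maximum of $\sum_{x\in X}R(x,B(n)\setminus A_x)$ over disjoint sets $A_x$ of at most $\ell^{5/2}$ vertices. Each $A_x$ is either empty, contributing $0$, or is an open-connected proper subset of the cluster of $x$ containing $x$. Thus $h(x,y)\le h(x)+h(y)$. Call $x,y$ \emph{near} if $|x-y|\le\ell^{11/4}$. If they are not near, $h(x)$ and $h(y)$ are independent.

\begin{lem}\label{tail}
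Fix $a\ge0$. Uniformly over $x$ of type $k$ and over $X=\{x\}$ or $X=\{x,y\}$ with $y$ near $x$,
$$\PP(h(X)\ge a\ell)\le n^{-\gamma_ka+o(1)}.$$
\end{lem}
{\it Proof.} Take optimal sets and discard those contributing less than $\ell^{0.9}$. For each remaining $A_x$, identify its complement to a point and let $f$ be the potential from $x$ to that point. By Lemma \ref{pot}(3), some level $s<\ell^{0.9}$ is crossed by at most $C\ell^{0.8}$ edges. Close them. The cluster of $x$ becomes $\{f>s\}\subset A_x$, and it contains a vertex with $f\le s+1$. By Lemma \ref{pot}(2) and Rayleigh monotonicity, now $\rad(x)\ge f(x)-\ell^{0.9}-1$.

The closed edges can be chosen in $\exp(C\ell^{0.8}\log\ell)=n^{o(1)}$ ways, and closing them changes probabilities by a factor $n^{o(1)}$. All this takes place in a region isomorphic to a part of $\HH_k$. Hence the probability is at most $n^{o(1)}q_k(a\ell-o(\ell))$. $\Box$

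\medskip
For $k\ge1$ let $\Pi_k$ be the set of $z\in B(n)$ with $|z_i|\le n/2$ for $i\le k$ and $z_i=-n$ for $i>k$. Let $\Pi_0$ consist of the vertex $(-n+\lceil3\ell^2\rceil,-n,\dots,-n)$. An \emph{$a$-dead end at $z$} is an open-connected set $S$ within distance $\ell^2$ of $z$ with the following properties. Exactly one open edge $\{v,v'\}$ leaves $S$, where $v\in S$. Some vertex of $S$, the \emph{tip}, is at resistance at least $a\ell$ from $v$. Finally, $v'$ is connected to a vertex at distance at least $2\ell^2$ from $z$. By \eqref{long}, dead ends lie in $\Cn$.

\begin{lem}\label{plant}
Fix $a>0$. Each $z\in\Pi_k$ has an $a$-dead end with probability at least $n^{-\gamma_ka-o(1)}$. If $k\ge1$ and $\gamma_ka/k<\theta<1$, then a.s.\ for large $n$ every $k$-dimensional cube of side at least $n^\theta$ in $\Pi_k$ contains a site with an $a$-dead end.
\end{lem}
{\it Proof.} Use a translate of the event of Proposition \ref{key}, with $k=1$ for $\Pi_0$. Open the edge to the left of its base vertex. The other endpoint is the corner of an orthant disjoint from the half-space used so far, and has a long connection in that orthant with probability at least $c$. This proves the first claim. The event depends on edges within distance $3\ell^2$ of $z$, so each cube offers $n^{k\theta-o(1)}$ independent trials. Borel--Cantelli gives the second claim. $\Box$

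\subsection{Effective resistance estimate}
\begin{prop}\label{metric}
Almost surely, the following hold uniformly as $n\to\infty$, with $r:=|x-y|$.\\
(1) For distinct $x,y\in\Cn$, $R(x,y)\le h(x,y)+G_x(r)+G_y(r)+o(\ell)$.\\
(2) For $x,y\in B(n)$ with $r>2\ell^3$, the resistance between the balls of radius $\ell^3$ around $x$ and $y$ is at least $G_x(r)+G_y(r)-o(\ell)$. This also holds in the wired network if $x,y\in\Pi_d$.
\end{prop}
{\it Proof.} Let $f$ be the potential from $x$ to $y$ in $\Cn$.

Suppose first that $d\ge3$, so that (2) is trivial. For (1) we use the level set method of \cite{BK}. Let $s_0$ be a median of $f$, and $s(v):=\min\{s\ge s_0:|\{f>s\}|\le v\}$. Let $v\ge\ell^{5/2}$. By Lemma \ref{iso}, each level in $(s(2v),s(v))$ is crossed by at least $cv^{(d-1)/d}$ edges. All of them belong to the at most $4dv$ edges touching $\{f>s(2v)\}$. Lemma \ref{pot}(3) gives $s(v)-s(2v)\le Cv^{2/d-1}$. Summing over dyadic $v$, we get $s(\ell^{5/2})-s_0\le C$. Take $A_x:=\{f>s(\ell^{5/2})\}$, define $A_y$ symmetrically, and apply Lemma \ref{pot}(2).

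Now let $d=2$ and $\rho_0:=\ell^{1.1}$. Put
$$\bar f(\rho):=\max_{|v-x|>\rho}f(v),\qquad\underline f(\rho):=\min_{|v-y|>\rho}f(v).$$
The sets $A_x:=\{f>\bar f(\rho_0)\}$ and $A_y:=\{f<\underline f(\rho_0)\wedge\bar f(\rho_0)\}$ are admissible in the definition of $h(x,y)$. Hence
$$R(x,y)\le h(x,y)+(\bar f(\rho_0)-\underline f(\rho_0))_+.$$
Lemma \ref{beurling} gives $\bar f(\rho)-\underline f(\rho)\le C$ for $\rho=\max(\rho_0,r/10)$. By symmetry it remains to prove, when $r\ge10\rho_0$, that
\begin{equation}\label{drop}
\bar f(\rho_0)-\bar f(r/10)\le G_x(r)+o(\ell).
\end{equation}
For $\rho_0\le\rho\le r/10$, Lemma \ref{beurling} applied to $\{f\ge\bar f(\rho)\}$ and $\{f\le f(v)\}$ gives
\begin{equation}\label{harnack}
f(v)\ge\bar f(\rho)-C\quad\text{whenever }|v-x|\le3\rho.
\end{equation}
In particular $\bar f(\rho)-\bar f(2\rho)\le C$.

Fix a large power of two $T$, and consider the integers $j$ with $2\ell^3\le T^j$ and $T^{j+1}\le r/10$. Call $j$ \emph{regular} if neither $n-|x_1|$ nor $n-|x_2|$ lies in $[T^{j-1},T^{j+1}]$. At most six $j$ are not regular. For regular $j$, let $z$ be obtained from $x$ by moving to $\pm n$ the coordinates with $n-|x_i|<T^{j-1}$. Let $R_j$ be the resistance between $\{|v-z|\le T^j\}$ and $\{|v-z|\ge T^{j+1}/2\}$. By \eqref{long} it is the same in $\Cn$ as in the open graph on $B(n)$.

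These annuli are nested and edge-disjoint, so the $R_j$ are independent. By Lemma \ref{annulus},
\begin{equation}\label{typical}
|R_j-g_{k(x,T^j)}\log T|\le g_0+1
\end{equation}
with probability at least $1-\delta_n$, where $\delta_n\to0$. The probability that \eqref{typical} fails for more than $\ell/(\log T)^2$ regular $j$ is at most $2^\ell\delta_n^{\ell/(\log T)^2}$. This decays faster than any power of $n$, so a.s.\ for large $n$ it happens for no $x$ and $y$.

Lemma \ref{pot}(2) and \eqref{harnack} give $\bar f(T^j)-\bar f(T^{j+1})\le R_j+C$, with $C$ independent of $T$. Use this for the $j$ satisfying \eqref{typical}, and the bound $C\log T$ for the other $j$. We obtain \eqref{drop} with error $C\ell/\log T+o(\ell)$, and $T$ is arbitrary.

For (2), the annuli around $x$ and around $y$ are in series between the two balls. Add the lower bounds in \eqref{typical}. If $x,y\in\Pi_2$, the annuli do not reach the boundary of $B(n)$, so wiring does not affect the argument. $\Box$

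\medskip
Suppose $x$ is the tip of an $a$-dead end at $z\in\Pi_k$, $y$ is the tip of an $a'$-dead end at $z'\in\Pi_{k'}$, and $|z-z'|>2\ell^3$. Each dead end hangs from a single edge, so Proposition \ref{metric}(2) yields
\begin{equation}\label{tips}
R(x,y)\ge(a+a')\ell+(g_k+g_{k'})\log|z-z'|-o(\ell).
\end{equation}
For $d=2$, the same holds with $k=a=0$ if $x$ is any vertex of $\Cn$ within distance $2\ell^2$ of a corner $z$, and similarly for $y$.

For upper bounds we sort the vertices into \emph{classes}. Fix $\eps>0$ with $1/\eps$ an integer, and let $x$ have type $k$. Let $a$ be $h(x)/\ell$ rounded down to a multiple of $\eps$.
\begin{itemize}
\item If $d\ge3$, put $\beta:=k$, $u:=\mathbf 1_{k=d}$ and $v:=0$.
\item If $d=2$, write the two numbers $\max(n-|x_i|,1)$ as $n^u\le n^v$, and round $u,v$ up to multiples of $\eps$. Reset $u:=0$ if $k<2$, and $v:=0$ if $k=0$. Put $\beta:=u+v$.
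\end{itemize}
The class of $x$ is $(k,u,v,a)$, and its \emph{excess} is $e:=(\gamma_ka-\beta)_+$. At most $n^{\beta+o(1)}$ vertices have given $(k,u,v)$. By Lemma \ref{tail}, a.s.\ $\max_xh(x)\le C\ell$ for large $n$, so boundedly many classes occur. The same lemma shows that
\begin{equation}\label{occurs}
\PP(\text{a given class is nonempty})\le n^{-e+o(1)}.
\end{equation}
Splitting the vertices into $\ell^C$ families with independent depths and using binomial tail bounds, we also get that a.s., for large $n$,
\begin{equation}\label{count}
\text{each class has at most }n^{(\beta-\gamma_ka)_++\eps}\text{ vertices}.
\end{equation}

\noindent{\it Proof of Theorem \ref{resistance}.} {\it Lower bounds.} Let $k$ attain the maximum defining $\kappa$. If $k\ge1$, Lemma \ref{plant} gives two $a$-dead ends on $\Pi_k$ at distance at least $cn$, for any $a<k/\gamma_k$. If $k=0$, then $d=2$ and we take vertices of $\Cn$ next to two corners. By \eqref{tips}, $\liminf D_n/\ell\ge2\kappa$ a.s.

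Let $k'<d$ attain the maximum defining $\bar\kappa$, and let $a'<(k'+1)/\gamma_{k'}$. By Lemma \ref{plant}, for some $\delta>0$ there is an $a'$-dead end on $\Pi_{k'}$ with probability at least $n^{-1+\delta}$. This event depends only on edges within $3\ell^2$ of the boundary of $B(n)$. Along $n_i=\lfloor i^{1+\delta}\rfloor$ these events are eventually independent, and their probabilities have infinite sum. So infinitely many occur. Such a dead end is at distance at least $cn$ from one of the two points found above. By \eqref{tips}, $\limsup D_n/\ell\ge\kappa+\bar\kappa$ a.s.

{\it Upper bounds.} We claim that a.s., for large $n$, every vertex satisfies $e\le1-u$. For types $k<d$ we have $u=0$, and the claim follows from \eqref{occurs} and Borel--Cantelli. For type $d$, treat all $n\in(N/2,N]$ together, where $N$ is a power of two. Then $h(x)$ is bounded by the depth in $\Z^d$ defined with $\log N$ in place of $\ell$. At most $CN^{\beta+1-u}$ vertices have the given $(k,u,v)$ for some such $n$; for $d=2$ this is because $\big||x_1|-|x_2|\big|\le N^v$. So a class with $e>1-u$ occurs with probability at most $N^{1-u-e+o(1)}$, which is summable over powers of two.

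Next, $e\le1-u$ implies
\begin{equation}\label{score}
(h(x)+G_x(n))/\ell\le\kappa+e(\bar\kappa-\kappa)+C\eps.
\end{equation}
For $d\ge3$ this follows from $a\le(k+e)/\gamma_k$. For $d=2$ write $e=\lambda(1-u)$ with $\lambda\in[0,1]$. Up to $C\eps$, the left side is at most
$$u\Big(g_2+\frac2{\gamma_k}\Big)+(v-u)\Big(g_1+\frac{1+\lambda}{\gamma_k}\Big)+(1-v)\Big(g_0+\frac\lambda{\gamma_k}\Big).$$
Since $\gamma_k\ge\gamma_1=\gamma_0$, and $u>0$ only if $k=2$, this is at most $u\kappa+(1-u)((1-\lambda)\kappa+\lambda\bar\kappa)$. This proves \eqref{score}.

By \eqref{occurs}, with probability tending to one all vertices have $e=0$. Proposition \ref{metric}(1) and \eqref{score} then give $D_n\le(2\kappa+C\eps)\ell$. This proves convergence in probability, and hence $\liminf D_n/\ell\le2\kappa$ a.s.

By independence, two vertices which are not near and belong to given classes with excesses $e,e'$ exist with probability at most $n^{-e-e'+o(1)}$. So a.s., for large $n$, all such pairs have $e+e'\le1$, and \eqref{score} bounds their resistance by $(\kappa+\bar\kappa+C\eps)\ell$. For near pairs, $G_x(r)+G_y(r)=o(\ell)$. By Lemma \ref{tail} the proof of the claim applies with $h(x,y)$ in place of $h(x)$, and \eqref{score} gives $h(x,y)\le(\bar\kappa+C\eps)\ell$. Letting $\eps\to0$ finishes the proof. $\Box$

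\subsection{Gaussian free field estimate}
We use the Sudakov--Fernique inequality, which says that increasing all the variances of the increments of a centered Gaussian process increases its expected maximum. We also use Gaussian concentration; see \cite{AT} for both. All our variances are $O(\ell)$. Hence expected maxima and medians differ by $O(\sqrt\ell)$, and up to the same error we may bound the expected maximum separately on each of boundedly many sets. The comparison fields below are generalized random energy models \cite{De}.

\medskip\noindent{\it Proof of Theorem \ref{gff}.} {\it Upper bounds.} Consider one class. If $\beta\le\gamma_ka$, its expected maximum is $O(\sqrt\eps\,\ell)$ by \eqref{count}. So assume $\beta>\gamma_ka$, and in particular $k\ge1$. If $d\ge3$, Proposition \ref{metric}(1) allows comparison with independent variables of variance $(a+C\eps)\ell$. By \eqref{count} the expected maximum is at most
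$$\big(\sqrt{2(k-\gamma_ka)a}+C\sqrt\eps\big)\ell\le(\mu_k+C\sqrt\eps)\ell.$$

Let $d=2$. Split the class by the nearest corner and the nearest side, so that it lies in a rectangle with sides $n^{u+o(1)}$ and $n^{v+o(1)}$. If $k=1$, compare with independent variables of variance $(g_1v+a+C\eps)\ell$. The resulting constant is $\sqrt{2(v-\gamma_1a)(g_1v+a)}\le v\mu_1$.

If $k=2$, divide the rectangle into $n^{v-u+o(1)}$ squares. By Proposition \ref{metric}(1) we may compare with $Y_{\Lambda(x)}+Z_x$, where $\Lambda(x)$ is the square containing $x$, all variables are independent, and
$$\operatorname{Var}Y=(g_1(v-u)+\eps)\ell,\qquad\operatorname{Var}Z=(g_2u+a+C\eps)\ell.$$
Put $s:=Y_{\Lambda(x)}^2/(2\ell\operatorname{Var}Y)$ and $s':=Z_x^2/(2\ell\operatorname{Var}Z)$. By \eqref{count} and union bounds, with probability tending to one every $x$ satisfies $s\le v-u+\eps$ and $s+s'\le u+v-\gamma_2a+2\eps$. So $2s+s'\le2v-\gamma_2a+3\eps$. As $g_1=2g_2$, Cauchy--Schwarz shows that, up to $C\sqrt\eps$,
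\begin{align*}
(Y_{\Lambda(x)}+Z_x)/\ell&\le\sqrt{2\cdot2s\,g_2(v-u)}+\sqrt{2s'(g_2u+a)}\\
&\le\sqrt{2(2v-\gamma_2a)(g_2v+a)}\le v\mu_2.
\end{align*}
Hence $\limsup M_n/\ell\le\mu$ in all dimensions.

By \eqref{sandwich} and Rayleigh monotonicity, resistances in the wired network are at most those in $\mathcal C^{2n}$. In $B(2n)$, every $x\in B(n)$ has type $d$ and $G_x(r)\le g_d\ell+C$. Comparing each class with independent variables of variance $(g_d+a+C\eps)\ell$ gives $\limsup M_n^0/\ell\le\mu_d$.

{\it Lower bounds.} Fix $k\ge1$, $0<a<k/\gamma_k$, $\theta\in(\gamma_ka/k,1)$ and a large integer $J$. Put $\tau:=(1-\theta)/J$. Starting from $\Pi_k$, choose $J$ generations of nested cubes. The cubes of generation $i$ have side $\lceil n^{1-i\tau}\rceil$, are at least that far apart, and number $\lfloor cn^{k\tau}\rfloor$ inside each parent. By Lemma \ref{plant}, we can pick the tip of an $a$-dead end in each cube of generation $J$. If two tips first separate in generation $i$, \eqref{tips} shows that their resistance is at least $2(a+g_k(1-i\tau))\ell-o(\ell)$.

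Attach independent centered Gaussians of variance $g_k\tau\ell$ to all the cubes, and of variance $b\ell$ to the tips, where $b:=a+g_k(\theta-\tau)-\eps>0$. Assign to each tip the sum of its own variable and those of its cubes. Two tips as above have an increment of variance $2(a+g_k(1-i\tau)-\eps)\ell$. So the expected maximum of this field is at most $M_n$.

Let $0\le s<k(1-\theta)$. Retain a cube if its parent is retained and its variable is at least $\sqrt{2sg_k\tau/J}\,\ell$. By Chebyshev's inequality in each generation, with probability tending to one at least $n^{k(1-\theta)-s-o(1)}$ tips are retained. Taking the best of their own variables, we find that the maximum is at least
$$\Big(\sqrt{2sg_k(1-\theta)}+\sqrt{2(k(1-\theta)-s)b}-o(1)\Big)\ell.$$
The best $s$ gives the constant $\sqrt{2k(1-\theta)(g_k(1-\theta)+b)}$. Let $\eps\to0$, $J\to\infty$ and $\theta\downarrow\gamma_ka/k$, and optimize over $a$. This gives $\liminf M_n/\ell\ge\mu_k$. For $k=d$, \eqref{tips} holds in the wired network too, so $\liminf M_n^0/\ell\ge\mu_d$. $\Box$

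\medskip\noindent{\it Proof of Corollary \ref{question}.} The equivalence follows from the formula for $\mu_2$. Let $q:=1-p\le0.05$. Counting dual paths gives $\PP(\varrho\ge j)\le4\cdot3^{j-1}q^j$, so $\mathbb E_p\varrho^2\le4q(1+3q)/(1-3q)^2$. Lemma \ref{annulus} and Theorem \ref{exponent} yield
$$\frac{\gamma_2}\sigma\le(1+51q)\log\frac1{q(1-q)}.$$
The first factor increases and the second decreases. Bounding them at the endpoints of the intervals between $10^{-5}$, $10^{-3}$, $0.01$, $0.03$, $0.04$ and $0.05$ shows that the product is less than $12.2<4\pi$. $\Box$

\section{Proof of Proposition \ref{key}}\label{sec4}
Lemma \ref{finite}(1) gives $\gamma_0>0$. Translating $X$ away from a boundary hyperplane gives $q_k\ge q_{k+1}$, so $\gamma_k\le\gamma_{k+1}$. A Hamiltonian path of a cube of side $s$ is a cluster with probability $(p(1-p)^{d-1})^{s^d+O(s^{d-1})}$, which gives the bound on $\gamma_d$. It remains to construct the event of the proposition and to show that $\gamma_1\le\gamma_0$.

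\subsection{Reduction to linear volume}
A finite cluster of resistance $t$ may have volume much larger than $t$. We first remove its bulky parts.

\begin{lem}\label{thin}
Let $0\le k\le d$, $\delta>0$, and let $\Psi:\mathbb N\to[1,\infty)$ be any function. There are $V\in\mathbb N$ and arbitrarily large $t$ for which one can find $N\le t/\Psi(V)$ pairs $(a_j,b_j)$ in $\HH_k$ such that, with probability at least $e^{-(\gamma_k+\delta)t}$, the clusters $C(a_j)$ are distinct, $b_j\in C(a_j)$, and
$$\sum_j|C(a_j)|\le Vt,\qquad\sum_jR(a_j,b_j)\ge t.$$
\end{lem}
{\it Proof.} Let $\eps$ be small. Take a large $t$ and a set $X$ whose event in the definition of $q_k(t)$ has probability at least $e^{-(\gamma_k+\eps)t}$. Choose $A=A(d,p)$ large. At the cost of a factor $2$, we may assume for each $x\in X$ that $C(x)$ lies within graph distance $At$ of $x$ and that the conclusion of Lemma \ref{finite}(2) holds. In each $C(x)$ take a vertex $y$ attaining $\rad(x)$, a geodesic from $x$ to $y$, and the potential $f$ from $x$ to $y$. Let $\pi$ be the union of these one or two geodesics.

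\medskip\noindent Step 1: cutting along levels. Put $H_i:=(2/3)^iAt$, fix a large $L$, and start with $F=\emptyset$. While $H_i>L$, perform round $i$ as follows. Consider each cluster $S$ of $\omega_F$ meeting $\pi$ such that
$$H_{i+1}<\osc_Sf\le H_i,\qquad\log(2|S|)\le H_i^{1/4},$$
where $\osc_Sf:=\max_Sf-\min_Sf$. By Lemma \ref{pot}(3), some level in the middle third of the range of $f$ on $S$ is crossed by at most $C(|S|/H_i)^{1/2}$ edges of $S$. Add them to $F$, and give each the weight $\log(2|S|)$. By induction, after round $i$ every cluster meeting $\pi$ has oscillation at most $\max(H_{i+1},\log^4(2|S|))$.

Let $B_i$ be the total weight before round $i$. Then $|F|\le2B_i$ at that time, and Lemma \ref{finite}(2) gives
$$B_{i+1}-B_i\le CH_i^{-1/4}\sum_S|S|^{1/2}\le CH_i^{-1/4}(t+B_i).$$
The numbers $H_i^{-1/4}$ sum to at most $CL^{-1/4}$. So the final weight is at most $\eps t$ if $L$ is large in terms of $\eps$. Let $F_S$ be the set of edges of the final $F$ touching $S$. The final clusters meeting $\pi$ number at most $|F|+2\le2\eps t+2$, and satisfy
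\begin{equation}\label{cut}
\sum_S|S|^{1/2}\le Ct,\quad\osc_Sf\le L+\log^4(2|S|),\quad\sum_S|F_S|\log(2|S|)\le2\eps t.
\end{equation}

\noindent Step 2: choosing a scale. Take $V_0$ such that $L+\log^4(2v)+2\le\eps\sqrt v$ for $v\ge V_0$, and a rapidly increasing sequence $V_0<V_1<\cdots$. For some $i\le1/\eps$, at most $C\eps t$ vertices of $\pi$ lie in clusters with $V_i<|S|\le V_{i+1}$. Call these clusters \emph{medium}, and the others \emph{small} or \emph{large} according to their size.

Let $G$ be the graph consisting of the small clusters with their edges, the vertices of $\pi$ in medium clusters, and all edges of $\pi$ between vertices of $G$. By \eqref{cut}, it has at most $CV_it$ vertices. Obtain $\omega'$ from $\omega$ by closing all edges which touch $G$ but are not in $G$. This changes at most $C\eps t$ edges, and the components of $G$ are clusters of $\omega'$.

Regard the components of $G$ and the large clusters as nodes. Erase loops from each geodesic at the level of nodes, always leaving a node by its last exit. No two components of $G$ are consecutive, since edges of $\pi$ between vertices of $G$ are in $G$. We obtain $N\le CtV_{i+1}^{-1/2}+2$ distinct components of $G$, with entry and exit vertices $a_j,b_j$. By Lemma \ref{pot}(2), Rayleigh monotonicity and \eqref{cut},
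$$t\le\sum_jR^G(a_j,b_j)+\sum_{S\text{ large}}(\osc_Sf+2)\le\sum_jR^G(a_j,b_j)+C\eps t.$$

\noindent Step 3: counting. The edges of $F$ divide $\pi$ into segments. The \emph{code} of $\omega$ records $i$, the endpoints of the geodesics, the edges of $F$ on $\pi$ in order, and which of these edges join consecutive nodes after loop erasure. It also records the kind of cluster containing each segment, and the medium segments themselves. The edges of $F$ on $\pi$ are described by at most $2\eps t$ displacements of total length at most $2At$. Hence there are at most $e^{C\eps\log(1/\eps)t}$ codes. The code determines the pairs $(a_j,b_j)$.

Given the code and $\omega'$, we recover the small clusters by deleting the recorded edges from $\omega'$. To recover $\omega$, it then suffices to specify the edges at the vertices of medium segments, in at most $e^{C\eps t}$ ways, and the sets $F_S$ for small $S$. By the last inequality in \eqref{cut}, the number of choices of the latter is at most
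$$e^{2\eps t}\prod_S\Big(1+\frac1{2|S|}\Big)^{2d|S|}\le e^{C\eps t}.$$
Closing $C\eps t$ edges changes probabilities by a factor at most $e^{C\eps t}$. Therefore, for the most likely code, the event of the lemma with $(1-C\eps)t$ in place of $t$ and $V=\lceil CV_i\rceil$ has probability at least $e^{-(\gamma_k+C\eps\log(1/\eps))t}$. The bound on $N$ holds if $V_{i+1}$ was chosen large enough in terms of $V_i$ and $\Psi$. Finally, some value of $i$ occurs for arbitrarily large $t$. $\Box$

\subsection{Rewiring a box}
A \emph{wiring} is a family of vertex-disjoint lattice paths and cycles, its \emph{members}. A \emph{switch} is a unit square of which two opposite edges are in the wiring and the other two are not. Suppose a switch touches two members, at least one of them a cycle. Exchanging its two pairs of edges merges them into one member with the same endpoints. This operation is familiar from the study of self-avoiding polygons; see for example \cite{DKY}.

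Let $Q$ be a box with at least two vertices along each side. Enlarge it to a box $\tilde Q$ by adding five layers beyond some of its faces, including the two faces perpendicular to $e_1$. The added layers have \emph{depths} $0,\dots,4$, counted from the outside. A \emph{port} is a vertex at depth $0$ lying directly opposite a face of $Q$.

\begin{lem}\label{hub}
For any set of ports of even size, there is a wiring in $\tilde Q$ whose paths have exactly these endpoints, together with edge-disjoint switches such that any two members are linked by a chain of switches.
\end{lem}
{\it Proof.} We first describe an operation. Let $v_1,\dots,v_r$ be a Hamiltonian path of a $(d-1)$-dimensional box, and take two adjacent copies of the box, the first and second layer. Suppose that wires end at some distinct vertices of the first layer. Join these vertices in consecutive pairs along the path, starting from $v_1$. If their number is even, draw the whole path in the second layer, with loose ends $v_1$ and $v_r$. If it is odd, lift the last wire to the second layer and run it backwards along the path to a loose end at $v_1$. In both cases call the wire in the second layer the \emph{bus}. The first edge of each joining segment forms a switch with the bus, and these switches are disjoint.

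Apply the operation on each face parallel to $e_1$ that carries ports, at depths $0$ and $1$ and in the part opposite $Q$. Choose $v_1$ to be a corner with maximal first coordinate. Take the loose end $v_1$ to depth $2$, and $v_r$, if loose, to depth $3$. Run these wires in direction $e_1$ until they reach depth $3$ of the right face. Run wires straight from the ports of the left face to the same layer. These wires are disjoint: those from the left face stay within the cross-section of $Q$, and the others stay in the layers added to their own face.

Now fix a Hamiltonian path of the cross-section of $\tilde Q$. Apply the operation to the arriving wires at depths $3$ and $2$ of the right face, and to the ports of the right face at depths $0$ and $1$. The two numbers have the same parity, so the two buses have matching loose ends, which we join. Every other member is linked by switches to the member containing these two buses. $\Box$

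\subsection{Joining in series}
As in the unfolding method of \cite{HW}, we use reflections to obtain objects that can be repeated. Assume first that $k\ge1$, and let $\delta$ be small. We write $C(m)$ for constants which may also depend on $m$. For each $V$, choose successively a large $m$, a large multiple $m'$ of $m$, and a large $\Psi(V)$, so that
$$\frac{V\log m}m\le\delta,\qquad\frac{C(m)V}{m'}\le\delta,\qquad\frac{C(m)m'}{\Psi(V)}\le\delta.$$
Apply Lemma \ref{thin}, and on its event let $U:=\bigcup_jC(a_j)$.

\medskip\noindent Step 1: cells. For $0\le u<m'$, cut each coordinate range just below the points of $u+m\Z$. On half-lines, drop the first cut when needed, so that all intervals have lengths in $[m,2m)$. This divides $\HH_k$ into \emph{cells}. The cuts at $u+m'\Z$ in the first coordinate are the \emph{main cuts}. A \emph{rim} vertex is one with a neighbor in another cell. By averaging, for some $u$ the set $U$ has at most $CVt/m$ rim vertices and at most $CVt/m'$ vertices next to main cuts.

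A \emph{strand} is an open cluster of a cell. In each $C(a_j)$ choose a chain of distinct strands from $a_j$ to $b_j$, consecutive strands being joined by open edges called \emph{links}. From now on we consider only these strands. Each has an entry and an exit vertex, and its resistance is measured between them, inside the strand. For a cell $Q$, let $r_Q$ be the integer part of the total resistance of its strands, and $Z_Q$ the set of their rim vertices. There are at most $CVt/m$ links, so the triangle inequality and Rayleigh monotonicity give $\sum_Qr_Q\ge(1-C\delta)t$.

The \emph{pattern} consists of $u$, the sequences of links, and all $r_Q$ and $Z_Q$. Each successive link has at most $Cm^d$ choices, and $r_Q\le(2m)^d$. So there are at most $m'\exp(CVt\log m/m)\le e^{C\delta t}$ patterns.

Given a pattern, let $\mathcal E_Q$ be the following event. The prescribed entry and exit pairs of $Q$ lie in distinct open clusters of $Q$, one pair in each, with total resistance at least $r_Q$ and with set of rim vertices $Z_Q$. These events are independent. So we can fix a pattern such that
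$$\prod_Q\PP(\mathcal E_Q)\ge e^{-(\gamma_k+C\delta)t},\qquad\sum_Qr_Q\ge(1-C\delta)t,\qquad\sum_Q|Z_Q|\le C\delta t.$$
The rest of the construction is deterministic.

\medskip\noindent Step 2: special cells. Form the multigraph whose vertices are the cells used and whose edges are the links. Split each link across a main cut into two \emph{half-links}. For each of the $2N$ endpoints $a_j,b_j$, add a row of links from its cell to the next main cut on the right, ending with a half-link. Now every cell has even degree. Declare \emph{special} the cells of these rows and all cells with a half-link. The other cells are \emph{ordinary}.

A \emph{piece} is a connected component of the multigraph. Every piece contains a special cell. If a piece has no half-link on its left, declare one of its leftmost cells special and give it two half-links on the left. Do the same on the right. This at most triples the number of special cells.

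The links and the strands of ordinary cells combine into \emph{arcs} which run between special cells; a link between two special cells counts as an arc. They form no cycle avoiding the special cells, because they come from chains. Suppose that the graph of special cells and arcs in some piece is disconnected. Since the piece is connected, some ordinary cell is visited by arcs from two components. Declaring it special reduces the number of components. So, at most doubling the number of special cells, we can make this graph connected in every piece.

There are now at most $C(Nm'+Vt/m')$ special cells, and this number times $C(m)$ is at most $C\delta t$. Finally, on each face which carries links between two special cells, or half-links, replace them by one or two, according to their parity, placed at distinct positions. This preserves even degrees and connectivity.

\medskip\noindent Step 3: choosing a piece. For a piece $P$ put
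\begin{align*}
r(P)&:=\sum_{Q\in P\text{ ordinary}}r_Q,\\
c(P)&:=\sum_{Q\in P\text{ ordinary}}\big(-\log\PP(\mathcal E_Q)+C|Z_Q|\big)+C(m)\,\#\{Q\in P\text{ special}\}.
\end{align*}
Then $\sum_Pr(P)\ge(1-C\delta)t$ and $\sum_Pc(P)\le(\gamma_k+C\delta)t$. So some piece has $r(P)>0$ and $c(P)\le(\gamma_k+C\delta)r(P)$.

\medskip\noindent Step 4: assembling. Move the cells apart by inserting ten layers at each cut, five on each side. The enlarged cells $\tilde Q$ tile a copy of $\HH_k$. In ordinary cells, extend each link by a straight wire from its strand to the corresponding port.

Place $\nu$ copies of the enlarged piece side by side in direction $e_1$, each the mirror image of the previous one. Their half-links match up. At each end add a box of the form in Lemma \ref{hub} which covers the cross-section of the piece and receives the remaining half-links. We count these two boxes as special cells.

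The numbers of half-links at the two ends have the same parity. If they are odd, add one \emph{free} port on the outer face of each end box. If they are even, add two free ports on the outer face of the left end box. Every special cell now has an even number of ports in use, and we wire it by Lemma \ref{hub}.

Regard each strand as a single edge. We have obtained one path, joining the free ports, and a number of cycles. The graph of special cells and arcs is connected, so any two of these members are linked by a chain of switches. As long as a cycle remains, flip a switch between two different members. The other switches remain available because they are edge-disjoint. We end with a single path through all the strands of all ordinary cells. Extend it by one edge to the left from a free port on the left face, call the new endpoint $z$, and translate so that $z_1=0$. The vertex $z$ does not depend on $\nu$.

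Require the appropriate copy of $\mathcal E_Q$ in each copy of each ordinary cell. Among the edges not inside an ordinary cell $Q$, require the wires and links to be open, and all other edges touching a wire or a set $Z_Q$ to be closed. These requirements are independent. Together they have probability at least $c'e^{-\nu c(P)}$, where $c'>0$ does not depend on $\nu$.

On this event the cluster of $z$ consists of the strands and wires in series. It has diameter $O(\nu)$, meets $\{x_1=0\}$ only in $z$, and contains a vertex at resistance at least $\nu r(P)$ from $z$. Taking $\nu=\lceil s/r(P)\rceil$ and $\delta$ small gives the event of Proposition \ref{key}.

\medskip\noindent Step 5: the orthant. Let $k=0$. We repeat the argument with main cuts in every direction and one further scale $m''$, chosen so that $C(m)V(m')^2/m''\le\delta$. In Step 1 we also choose $u'\in(u+m'\Z)\cap[m'',2m'']$ such that at most $CVtm'/m''$ vertices of $U$ are next to the $d$ cuts at $u'$. We include $u'$ in the pattern. Divide $\HH_0$ into the cube $[0,u')^d$ and the regions
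$$\Omega_i:=\{x:x_i\ge u',\ x_j<u'\text{ for }j<i\},\qquad1\le i\le d.$$
Discard the cube, which loses a bounded amount of resistance. Delete the links leaving each region, and treat their endpoints like the $a_j,b_j$. The additional rows contain at most $CVt(m')^2/m''$ cells, so the estimates of Step 2 still hold.

In $\Omega_i$, perform Step 2 using only the main cuts in direction $i$, with $e_i$ in place of $e_1$. Then choose the best piece among all the regions. A piece in $\Omega_i$ does not touch $\{x_i=0\}$, so Step 4 takes place in a copy of $\HH_1$. It gives the event of the proposition in $\HH_1$ with probability at least $e^{-(\gamma_0+C\delta)s}$. Closing the edge to the left of $z$ shows that $\gamma_1\le\gamma_0+C\delta$. Since $\delta$ is arbitrary, $\gamma_1\le\gamma_0$, and Proposition \ref{key} is proved. $\Box$

\end{document}
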